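\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Grass}{\mathrm{Gr}_2^+(\R^4)}
\newcommand{\AG}{\mathcal{AG}}
\newcommand{\Flat}{\mathcal{F}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\var}{\mathbf{v}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Sharp stability for the Gauss map area of immersed surfaces in $\S^3$}
\author{Claude}
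\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orriols and Rivi\`ere proved that the Gauss map of a closed oriented surface of genus $g$ immersed in $\S^3$ has area at least $4\pi(1+g)$, and that along minimizing sequences of \emph{embeddings} it splits into $g+1$ spheres. We remove the embeddedness assumption, which proves a conjecture of Rivi\`ere, and we find the optimal rate. If the area exceeds $4\pi(1+g)$ by $\delta\le1$, then the surface is within Hausdorff distance $C\sqrt\delta$ of a round sphere, and its normal cycle is within flat distance $C\sqrt{(1+g)\delta}$ of a sum of one positive and $g$ negative spheres. The constant $C$ is universal, and the exponents of both $\delta$ and $1+g$ are optimal. We also estimate the varifold distance and identify the only way in which varifold convergence to the $g+1$ spheres can fail.
\end{abstract}

\maketitle

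\section{Introduction}

Throughout the paper $\Sigma$ is a closed connected oriented surface of genus $g$, and $\phi:\Sigma\to\S^3\subset\R^4$ is a smooth immersion with unit normal $\nu$ and principal curvatures $\kappa_1\ge\kappa_2$. Its Gauss map $G=\phi\wedge\nu:\Sigma\to\Grass$ has area
\[
\AG(\phi)=\mu(\Sigma),\qquad \dd\mu:=\sqrt{(1+\kappa_1^2)(1+\kappa_2^2)}\,\dvol_\phi .
\]
For surfaces in $\R^3$, the Chern--Lashof inequality \cite{CL} bounds the area of the normal map from below by $4\pi(1+g)$. Orriols and Rivi\`ere \cite{OR} established the same bound in $\S^3$:
\begin{equation}\label{eq:deficit}
\delta=\delta(\phi):=\AG(\phi)-4\pi(1+g)\ge0 .
\end{equation}
They showed that $\inf\delta=0$ in every genus, while $\delta=0$ only for round spheres. For $g\geq1$, minimizing sequences must therefore degenerate.

For $q\in\S^3$ let $\Gamma_q=\{q\wedge v: v\in\S^3\cap q^\perp\}$, the Gauss image of any round sphere centered at $q$. In connection with a min-max approach to the Willmore conjecture, Rivi\`ere conjectured (\cite[Open Problem IV.1]{R}, see also \cite[Section 1.3]{OR}) that every minimizing sequence of immersions has a subsequence with
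\begin{equation}\label{eq:conj}
(G_j)_\#\cur\Sigma\rightharpoonup\cur{\Gamma_{p_0}}-\cur{\Gamma_{p_1}}-\dots-\cur{\Gamma_{p_g}} .
\end{equation}
The main theorem of \cite{OR}, Theorem 1.3 there, proves \eqref{eq:conj} for embeddings, together with convergence of the images, of the varifolds and of the measures $(\phi_j)_\#\mu_j$. For immersions it shows that the images lie in shrinking neighborhoods of a round sphere. The limit in \eqref{eq:conj} is obtained by compactness, and the optimal rate is left open in \cite[Section 1.1]{OR}. Here we prove the conjecture for all immersions and determine that rate.

\subsection{Main results}
We work in $V=\{(p,v)\in\S^3\times\S^3:p\perp v\}$ with the Legendrian lift $\Lambda=(\phi,\nu)$ and the normal cycle $N_\phi=\Lambda_\#\cur\Sigma$. For $q\in\S^3$ and $r\in[-\pi,\pi]$ put
\[
L_{q,r}=\{(q\cos r+v\sin r,\,-q\sin r+v\cos r):v\in\S^3\cap q^\perp\},\qquad L_q=L_{q,0},
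\]
oriented by the unit sphere of $T_q\S^3$. These are the lifts of the oriented round spheres $S_{q,r}=\{p:\langle p,q\rangle=\cos r\}$, which we always allow to degenerate to points. The projection $(p,v)\mapsto p\wedge v$ sends $\Lambda$ to $G$ and $L_{q,r}$ to $\Gamma_q$, so the estimates below descend to $\Grass$. We write $\Flat$ for the flat norm, $\var(\cdot)$ for the induced varifold and $\mathbf F$ for the varifold distance, and we set
\[
\eps:=\sqrt{\delta\,\AG(\phi)}=\sqrt{4\pi(1+g)\delta+\delta^2}.
\]

\begin{thm}\label{thm:main}
There is a constant $C$, independent of $g$, with the following property. For every immersion $\phi:\Sigma\to\S^3$ there are a round sphere $S=S_{q,r}$ and points $p_1,\dots,p_g\in\phi(\Sigma)$ such that
\begin{gather}
\dist_{\mathcal H}(\phi(\Sigma),S)\le C\sqrt\delta,\label{eq:H}\\
\Flat\Big(N_\phi-\cur{L_{q,r}}+\sum_{k=1}^g\cur{L_{p_k}}\Big)\le C\eps.\label{eq:F}
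\end{gather}
Moreover, there are a point $p_*\in S$ and a Borel function $s:L_{p_*}\to[-1,1]$, odd in $v$, such that
\begin{equation}\label{eq:V}
\mathbf F\Big(\var(\Lambda),\ \var(L_{q,r})+\sum_{k=1}^g\var(L_{p_k})+2s\,\var(L_{p_*})\Big)\le C\eps,
\qquad (\diam S)^2\int_{L_{p_*}}|s|\le C\delta .
\end{equation}
If $\phi$ is an embedding, one can take $s=0$.
\end{thm}

\begin{cor}\label{cor:seq}
Let $\phi_j:\Sigma\to\S^3$ be immersions with $\AG(\phi_j)\to4\pi(1+g)$. There are a round sphere $S$ with center $p_0$ and points $p_1,\dots,p_g\in S$ such that, along a subsequence:
\begin{enumerate}
\item $\phi_j(\Sigma)\to S$ in the Hausdorff distance, and \eqref{eq:conj} holds in the flat norm;
\item $(\phi_j)_\#\mu_j\rightharpoonup\gamma_S+4\pi\sum_{k=1}^g\delta_{p_k}$, where $\gamma_S$ is the uniform measure of mass $4\pi$ on $S$;
\item $\var(G_j)\rightharpoonup\sum_{k=0}^g\var(\Gamma_{p_k})$ if $S$ is not a point or if the $\phi_j$ are embeddings;
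\item $\var(G_j)\rightharpoonup(1+g+2s)\,\var(\Gamma_{p_0})$ for some odd $s:\Gamma_{p_0}\to[-1,1]$ if $S$ is a point.
\end{enumerate}
\end{cor}

The shrinking figure-eight tori of \cite[Remark 1.4]{OR}, whose Gauss maps concentrate on a hemisphere of $\Gamma_{p_0}$, show that $s$ cannot be omitted. Our second theorem shows that a bound $C(1+g)^\beta\delta^\gamma$ in \eqref{eq:F}, valid for $\delta\le1$, requires $\gamma\le1/2$ and $\beta\ge1/2$, and that the exponent in \eqref{eq:H} is optimal too.

\begin{thm}\label{thm:sharp}
There are constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item[(a)] For every $g\ge0$ and every small $t>0$ there is an embedding with $\delta\le Ct^2$ whose image is at Hausdorff distance at least $ct$ from every round sphere, and for which $G_\#\cur\Sigma$ is at flat distance at least $ct$ from every integer combination of the cycles $\cur{\Gamma_p}$.
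\item[(b)] For every large $g$ there is an embedding with $\delta\le C/\log g$ for which the left side of \eqref{eq:F} is at least $c\sqrt g/\log g$, for all choices of $q,r,p_1,\dots,p_g$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} may be compared with the optimal estimates for nearly umbilical surfaces of De Lellis--M\"uller \cite{DM} and Lamm--Sch\"atzle \cite{LS}. There the smallness of $\int(\kappa_1-\kappa_2)^2$ forces the surface to be a sphere. Here that integral is controlled only with a degenerate weight, which leaves room for handles and self-intersections.

\subsection{Main ideas of the proof}
We start from an idea of \cite{OR}: along each normal geodesic, compare the interval between the focal points with the interval on which the geodesic minimizes the distance to the surface. This produces points at which two tangent balls, disjoint from the surface, almost fill $\S^3$. In \cite{OR} the gap between the balls is shown to be $O(\delta^{1/3})$ on average. We only ask it to be below a fixed threshold. The set $U$ of such points then contains the positively curved region up to $\mu$-measure $O(\delta)$.

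A parity argument gives one stereographic projection under which every point of $U$ lies on a sphere of radius $4$ enclosing the whole surface. The intersection of all enclosing balls of that radius has a $C^{1,1}$ support function. For this function umbilicity is a linear equation, so $U$ is $O(\sqrt\delta)$-close to a round sphere. A volume estimate in the spirit of Alexandrov--Bakelman--Pucci extends this to all of $\Sigma$.

For an immersion, the normal may point outwards on one part of $U$ and inwards on another. The hull then need not cancel the positive part of $N_\phi$ in mass, as the calibration argument of \cite{OR} would require. We show by a degree argument that the cancellation does hold for the part of the mass transverse to the fibers of $V\to\S^3$. A slicing lemma turns this weaker information into the flat estimate.

\subsection{Application to min-max}
The scheme of \cite{R} uses a \emph{polarization map}, which selects the positive bubble of an almost minimizer. Our estimates give a formula for such a map. Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary ones, let $R_qz=\bar qzq$, and define the $3\times 3$ matrix
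\[
M(\phi)=\frac3{4\pi}\int_\Sigma(\bar\phi\nu)\otimes(\nu\bar\phi)\,(1+\kappa_1\kappa_2)^+\dvol_\phi .
\]

\begin{prop}\label{prop:pol}
There is a universal $\delta_1>0$ such that, if $\delta(\phi)\le\delta_1$, the sphere in Theorem \ref{thm:main} can be chosen with $|M(\phi)-R_q|\le C\sqrt\delta$. The rotation $\mathcal P(\phi)\in\SO(3)$ nearest to $M(\phi)$ is then unique and depends continuously on $\phi$ in the $C^2$ topology.
\end{prop}

Consider a $C^2$-continuous family of immersions parametrized by a $4$-chain $X$, with $\delta\le\delta_1$ on $\partial X$ and $\mathcal P_*[\partial X]\ne0$ in $H_3(\SO(3);\mathbb Z)$. Since $\mathcal P$ cannot extend to $X$, we get $\max_X\AG>4\pi(1+g)+\delta_1$. This gap does not depend on the genus.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the slicing lemma and a fact from convex geometry. Section \ref{sec:deficit} proves \eqref{eq:deficit} with remainder terms. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and the remaining results in Section \ref{sec:stab}.

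\section{Preliminaries}\label{sec:prelim}

The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal. We write $\omega$ for the area form of $\S^2$ and $|E|$ for the area of $E\subset\S^2$. Surfaces are oriented so that the normal followed by a positive tangent frame is a positive frame.

\subsection{Currents and varifolds}
We use the language of \cite{F}. The flat norm $\Flat(T)$ is the infimum of $\Mass(P)+\Mass(Q)$ over integer rectifiable currents with $T=P+\partial Q$. Thus $|T(\beta)|\le\Flat(T)\max(\|\beta\|_\infty,\|\dd\beta\|_\infty)$. The varifold of an immersion is counted with multiplicity. The distance $\mathbf F$ between two signed measures on the bundle of unoriented $2$-planes is the supremum of their difference on \emph{test functions} $\Xi$, by which we mean functions with $|\Xi|\le1$ and $\operatorname{Lip}\Xi\le1$.

In a product $\R^m\times\S^2$ let $\tau_0$ be the unit $2$-vector orienting the fibers $\{y\}\times\S^2$. For a $2$-vector $\tau$ put $\tau^\perp=\tau-\langle\tau,\tau_0\rangle\tau_0$. The \emph{transverse mass} of a $2$-current of finite mass is the seminorm
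\[
\Mass^\perp(T)=\int|\vec T^\perp|\,\dd\|T\| .
\]
The next proof chooses a center by averaging, as in the Federer--Fleming deformation theorem.

\begin{lemma}\label{lem:slice}
Let $X$ be a closed oriented surface, possibly disconnected. Let $y:X\to\R^m$ be Lipschitz, $u:X\to\S^2$ smooth, and $T=(y,u)_\#\cur X$. Then every $\zeta\in\S^2$ outside a set of area at most $1$ is a regular value of $u$ and satisfies
\[
\Flat\Big(T-\sum_{x\in u^{-1}(\zeta)}\sgn(\det \dd u_x)\,\cur{\{y(x)\}\times\S^2}\Big)\le C\,\Mass^\perp(T),
\]
where the flat norm is computed with currents supported in $y(X)\times\S^2$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a regular value and call the sum in the statement $T_\zeta$. Let $\vartheta=\dist(\cdot,\zeta)$, and let $m_t$ be the conformal flow of $\S^2$ that moves points along meridians with $\dot\vartheta=\sin\vartheta$. Its conformal factor is $\lambda_t(z)=\sin\vartheta(m_tz)/\sin\vartheta(z)$, so
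\[
\int_0^\infty|\partial_tm_t|\,\dd t\le\pi,\qquad\int_0^\infty|\partial_tm_t|\,\lambda_t\,\dd t=\cot\frac\vartheta2 .
\]
Put $H(t,y,z)=(y,m_tz)$, $Q_t=H_\#(\cur{0,t}\times T)$ and $T_t=(y,m_t\circ u)_\#\cur X$, so that $\partial Q_t=T_t-T$. Since $\S^2$ has dimension two, $\partial_tH\wedge H_*\tau_0=0$. Only $\vec T^\perp$ therefore contributes to the mass of $Q_t$, and its total contribution over $t\in[0,\infty)$ is at most
\[
C\int\frac{|\vec T^\perp|}{|z-\zeta|}\,\dd\|T\|(y,z).
\]
The integral of this quantity over $\zeta\in\S^2$ is at most $C\Mass^\perp(T)$. Hence, for $\zeta$ outside a set of area at most $1$, $Q_t$ converges in mass to an integer rectifiable current $Q$ with $\Mass(Q)\lesssim\Mass^\perp(T)$.

We claim that $T_t\rightharpoonup T_\zeta+y_\#\cur X\times\cur{-\zeta}$. Split a test form according to its degree in the $\S^2$ variables. In degree zero, dominated convergence gives the second term. Away from $u^{-1}(\zeta)$ we have $\dd(m_t\circ u)\to0$ uniformly, and near each point of $u^{-1}(\zeta)$ the map $u$ is a diffeomorphism. As $\lambda_t\to0$ in $L^1(\S^2)$, the part of degree one tends to zero. In degree two, the change of variables $z=m_t(u(x))$ near each point of $u^{-1}(\zeta)$ gives $T_\zeta$ in the limit. This proves the claim.

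Thus $T-T_\zeta=y_\#\cur X\times\cur{-\zeta}-\partial Q$. Finally $\Mass(y_\#\cur X)\le\Mass^\perp(T)$, because the projection to $\R^m$ annihilates $\tau_0$.
\end{proof}

We will use two trivializations $\Theta$ of the bundle $V\to\S^3$, one over a stereographic chart and one global. Each maps every $L_p$ in its domain to a fiber $\{y\}\times\S^2$ by an orientation preserving isometry. In such a trivialization a test function $\Xi$ becomes an integrand on simple $2$-vectors,
\begin{equation}\label{eq:Phi}
\Phi(w,\tau)=|\Theta^{-1}_*\tau|\;\Xi\big(\Theta^{-1}w,\operatorname{span}\Theta^{-1}_*\tau\big),\qquad\text{and we set}\quad\xi(w)=\Phi(w,\tau_0).
\end{equation}
It is even and positively $1$-homogeneous in $\tau$. For $w,w'$ in a fixed compact set it satisfies
\begin{equation}\label{eq:PhiLip}
|\Phi(w,\tau)-\Phi(w',\tau')|\lesssim|\tau-\tau'|+|\tau||w-w'|,\qquad
\Phi(w,\tau)=|\langle\tau,\tau_0\rangle|\,\xi(w)+O(|\tau^\perp|).
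\end{equation}
Note that $\var(L_p)(\Xi)=\int_{\S^2}\xi(y,z)\,\dd z$.

\subsection{Ball hulls}
The function $h$ below is the support function of the intersection of all balls of radius $4$ containing $A$. Such hulls are well studied in convex geometry, see \cite{BLNP,AF}. We include a proof of the regularity that we need.

\begin{lemma}\label{lem:hull}
Let $A\subset B_2(0)\subset\R^3$ be compact and nonempty. There is $h:\S^2\to\R$ with $\|h\|_{C^{1,1}}\le C$ such that, setting $f(z)=\nabla h(z)+h(z)z$:
\begin{enumerate}
\item $\langle y,z\rangle\le h(z)$ for all $y\in A$ and $z\in\S^2$;
\item if $y\in A$, $z\in\S^2$ and $A\subset\overline B_4(y-4z)$, then $f(z)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Y=\{e:A\subset\overline B_4(e)\}$ is compact and convex, and all of its defining constraints are strict at $e=0$. Let $e=e(z)$ minimize $\langle\cdot,z\rangle$ on $Y$. By the multiplier rule, $z=\sum t_i(y_i-e)$ with $t_i\ge0$, $y_i\in A$ and $|y_i-e|=4$. In particular $\sum t_i\ge1/4$. For $e'\in Y$, the inequality $|e'-y_i|\le|e-y_i|$ reads $|e'-e|^2\le2\langle e'-e,y_i-e\rangle$. Summing with weights $t_i$ gives
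\[
|e'-e|^2\le8\langle e'-e,z\rangle .
\]
So $e(z)$ is unique, and adding the inequalities for $z$ and $z'$ gives $|e(z)-e(z')|\le4|z-z'|$.

Put $h(z)=4+\min_Y\langle\cdot,z\rangle$. Then $f(z)=e(z)+4z$, which is bounded and Lipschitz. Property (1) follows from $|y-e(z)|\le4$. In (2), the point $y-4z$ belongs to $Y$, and by (1) it minimizes $\langle\cdot,z\rangle$ there.
\end{proof}

\section{Area of Gauss maps and normal geodesics}\label{sec:deficit}

As in \cite{OR}, we describe the curvatures by angles. Our sign convention is $\dd\nu=-\kappa_i\,\dd\phi$ in the principal directions. Write $\kappa_i=\cot\theta_i$ with $0<\theta_1\le\theta_2<\pi$, and let $\alpha=\theta_2-\theta_1$. Then
\begin{equation}\label{eq:angles}
\dvol_\phi=\sin\theta_1\sin\theta_2\,\dd\mu,\qquad
(1+\kappa_1\kappa_2)\dvol_\phi=\cos\alpha\,\dd\mu,\qquad
(\kappa_1-\kappa_2)\dvol_\phi=\sin\alpha\,\dd\mu .
\end{equation}
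By Gauss--Bonnet $\int\cos\alpha\,\dd\mu=4\pi(1-g)$. This eliminates the genus from the deficit:
\begin{equation}\label{eq:nogenus}
\delta=\int_\Sigma(1+\cos\alpha)\,\dd\mu-8\pi .
\end{equation}

The map $F(x,\theta)=\phi(x)\cos\theta+\nu(x)\sin\theta$ has Jacobian $|J|$ with respect to $\dd\mu\,\dd\theta$, where
\[
J(x,\theta)=\sin(\theta_1-\theta)\sin(\theta_2-\theta).
\]
The function $J$ is nonnegative on $I(x)=[\theta_2-\pi,\theta_1]$, an interval of length $\pi-\alpha$. In the variable $t=\theta_1-\theta\in[0,\pi-\alpha]$ it reads
\begin{equation}\label{eq:J}
J=\sin t\,\sin(\pi-\alpha-t).
\end{equation}
Define also
\[
I_0(x)=\{\theta\in[-\pi,\pi]:\dist(F(x,\theta),\phi(\Sigma))=|\theta|\}.
\]
By the triangle inequality this is a closed interval $[\theta^-(x),\theta^+(x)]$ containing $0$. For $\theta\in I_0(x)$ the function $\langle F(x,\theta),\phi(\cdot)\rangle$ has a maximum at $x$, where its Hessian has eigenvalues $-\sin(\theta_i-\theta)/\sin\theta_i$. It follows that $I_0(x)\subset I(x)$.

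The following refinement of \eqref{eq:deficit} is a version of Willmore's argument \cite{W} and of the estimates in \cite[Section 5.1]{OR}.

\begin{prop}\label{prop:deficit}
Every immersion satisfies
\[
\int_\Sigma\sin^2\alpha\,\dd\mu+4\int_\Sigma\int_{I\setminus I_0}J\,\dd\theta\,\dd\mu\le\pi\delta .
\]
\end{prop}

\begin{proof}
Every $p\in\S^3$ has a nearest point on the surface, so $p=F(x,\theta)$ for some $x$ and some $\theta\in I_0(x)$. By the area formula,
\begin{equation}\label{eq:cover}
\int_\Sigma\int_{I_0}J\,\dd\theta\,\dd\mu\ge2\pi^2 .
\end{equation}
From \eqref{eq:J} we get $2\int_IJ\,\dd\theta=\sin\alpha+(\pi-\alpha)\cos\alpha$, and therefore
\[
\frac\pi2(1+\cos\alpha)-2\int_IJ\,\dd\theta=\int_0^\alpha\Big(\frac\pi2-t\Big)\sin t\,\dd t\ge\frac12\sin^2\alpha .
\]
The inequality follows from $\frac\pi2-t\ge\cos t$ when $\alpha\le\pi/2$, and from the symmetry $\alpha\mapsto\pi-\alpha$ otherwise. Now integrate in $\mu$ and use \eqref{eq:nogenus} and \eqref{eq:cover}.
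\end{proof}

We also record how these quantities behave under an orientation preserving stereographic projection $\Pi$. Suppose that $\psi=\Pi\circ\phi$ takes values in $B_2(0)$. Let $n$, $k_i$, $K=k_1k_2$ and $\dd A$ be its Euclidean normal, principal curvatures, Gauss curvature and area element. With $e^{\sigma(y)}=2/(1+|y|^2)$,
\begin{equation}\label{eq:conf}
k_i=e^\sigma\kappa_i+\partial_n\sigma,\qquad\dvol_\phi=e^{2\sigma}\dd A,\qquad\text{where }\ \tfrac25\le e^\sigma\le2,\quad|\partial_n\sigma|\le1 .
\end{equation}
In particular $1+|k_i|\asymp1/\sin\theta_i$ and $k_1-k_2\asymp\kappa_1-\kappa_2$.

\section{Optimality of the exponents}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $\S^2=\S^3\cap\{x_4=0\}$ and $P(x)=x_1x_2$. Fix a smooth function $u\ge0$, $u\not\equiv0$, supported in a small cap of $\S^2$ on which $P>0$. Let $\chi_t(x)=x\cos(tu)+e_4\sin(tu)$. The smooth function $t\mapsto\AG(\chi_t)$ is minimal at $0$, so $\AG(\chi_t)\le4\pi+Ct^2$. For a suitable orientation the normal of $\chi_t$ is $e_4-t(ux+\nabla u)+O(t^2)$, so its Gauss map is
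\[
G_t=x\wedge e_4-t\,x\wedge\nabla u+O(t^2)\quad\text{in }C^1 .
\]

Write the elements of $\bigwedge^2\R^4$ as $z\wedge e_4+\star w$, with $z,w\in\R^3$ and $\star$ the Hodge star of $\R^3$. Consider the $2$-form
\[
\beta=\langle w,z\times DP(z)\rangle\,(z_1\,\dd z_2\wedge\dd z_3+z_2\,\dd z_3\wedge\dd z_1+z_3\,\dd z_1\wedge\dd z_2).
\]
The map $(z,w)\mapsto(-z,-w)$ preserves $\beta$ and restricts to an orientation reversing diffeomorphism of each $\Gamma_p$. Hence $\cur{\Gamma_p}(\beta)=0$ for every $p$. On the other hand,
\[
\Big|\int_{\S^2}G_t^*\beta\Big|=t\int_{\S^2}\langle\nabla u,\nabla P\rangle+O(t^2)=6t\int_{\S^2}uP+O(t^2)\ge ct .
\]

To add handles we use \cite[Theorem 1.2]{OR} and its proof. Given $g$ points on a round sphere, they provide embedded surfaces of genus $g$ that agree with the sphere outside shrinking balls around these points, have deficit tending to zero, and satisfy \eqref{eq:conj}. Choose the points in $\S^2\setminus\operatorname{spt}u$, and take one of these surfaces for which both the deficit and $|G_\#\cur\Sigma(\beta)|$ are at most $t^2$. Replace $\operatorname{spt}u$ by its image under $\chi_t$. The new surface is embedded, has $\delta\le Ct^2$, and satisfies $|G_\#\cur\Sigma(\beta)|\ge ct$. This gives the bound on the flat distance.

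The surface contains a point with $x_4\ge ct$, and we may assume that it contains four fixed affinely independent points of $\S^2$. Suppose that it is within distance $d$ of $S_{q,r}$. Then $|\langle\cdot,q\rangle-\cos r|\le d$ at these five points. The last four give $|q_1|+|q_2|+|q_3|+|\cos r|\lesssim d$, and the first then gives $t\lesssim d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\ell=1/(\sqrt g\log g)$. From the interior of a planar disk of radius $R=C\ell\sqrt g=C/\log g$, centered at $0$, remove $g$ disks of radius $3\ell$ with disjoint closures. The boundary of the $\ell$-neighborhood of the remaining set in $\R^3$ is an embedded $C^{1,1}$ surface of genus $g$. It consists of two flat faces, an outer rim and $g$ holes. Give it the inner normal and map it to $\S^3$ by $\Pi^{-1}$. It is a $C^1$ limit of smooth embeddings whose curvatures are bounded and converge almost everywhere, so it suffices to estimate the curvature integrals on this surface.

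We use \eqref{eq:nogenus} and the bound $\dd\mu\le(|k_1|+C)(|k_2|+C)\,\dd A$ from \eqref{eq:conf}. The faces have $\mu$-measure $O(R^2)$, and the rim has $\mu$-measure at most $4\pi+O(R)$. Each hole is the inner half of a torus of revolution, on which
\[
k_1=\frac1\ell,\qquad k_2=-\frac{\cos t}{\ell(3-\cos t)},\qquad\dd A=\ell^2(3-\cos t)\,\dd t\,\dd\varphi,\qquad|t|\le\frac\pi2 .
\]
There $\theta_1\lesssim\ell$ and $\pi-\theta_2\lesssim(1+|k_2|)^{-1}$, so $1+\cos\alpha\lesssim(1+|k_2|)^{-2}$. One hole thus contributes to \eqref{eq:nogenus} at most
\[
C\ell\int_{-\pi/2}^{\pi/2}\frac{\dd t}{1+\ell^{-1}\cos t}\lesssim\ell^2\log\frac1\ell .
\]
Altogether $\delta\lesssim R+g\ell^2\log(1/\ell)\lesssim1/\log g$.

Define a $2$-form on $V$ by $\beta_{(p,v)}((\dot p,\dot v),(\dot p',\dot v'))=\det(p,v,\dot p',\dot v)-\det(p,v,\dot p,\dot v')$. It vanishes on every $L_p$, and $|\cur{L_{q,r}}(\beta)|\le C$. Since $k_1+k_2\ge1/(2\ell)$ on the holes and on the rim,
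\[
N_\phi(\beta)=\int_\Sigma(\kappa_1+\kappa_2)\dvol_\phi\ge cg\ell-C .
\]
As $g\ell=\sqrt g/\log g$, the claim follows.
\end{proof}

\section{Stability for almost minimizers}\label{sec:stab}

Until the last step of the proof of Theorem \ref{thm:main} we assume that $\phi$ is self-transverse. Then almost every $x\in\Sigma$ is \emph{simple}, meaning that $\phi^{-1}(\phi(x))=\{x\}$. Embeddings are self-transverse.

\subsection{Points with two large empty balls}
Define the Borel sets
\[
\Sigma_+=\{\alpha<\pi/2\},\qquad\Sigma_-=\{\alpha\ge\pi/2\},\qquad
U=\{x\text{ simple}:\theta^+(x)-\theta^-(x)\ge\pi-\tfrac14\}.
\]
Since $I_0\subset I$, we have $U\subset\Sigma_+$. By \eqref{eq:nogenus}, $\mu(\Sigma_+)\le8\pi+\delta$. On $\Sigma_-$ both $\theta_1$ and $\pi-\theta_2$ are less than $\pi-\alpha\le\pi/2$. Together with \eqref{eq:J} this gives
\begin{equation}\label{eq:neg}
\kappa_1>0>\kappa_2,\qquad\sin\theta_i\le\sin\alpha,\qquad\max_IJ\le\sin^2\alpha\qquad\text{on }\Sigma_- .
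\end{equation}

\begin{lemma}\label{lem:bad}
We have $\mu(\Sigma_+\setminus U)\lesssim\delta$ and
\[
\int_{\Sigma\setminus U}\dvol_\phi\le\int_{\Sigma\setminus U}\max_IJ\,\dd\mu\lesssim\delta,\qquad
\int_{\Sigma\setminus U}(1+|\kappa_1|+|\kappa_2|)\dvol_\phi\lesssim\eps .
\]
\end{lemma}

\begin{proof}
At a simple point of $\Sigma_+\setminus U$, either $\alpha\ge1/8$ or $I\setminus I_0$ has length at least $1/8$. By \eqref{eq:J}, $J\ge\sin^2(1/32)$ at the points of $I$ whose distance from $\partial I$ is at least $1/32$. In both cases $\sin^2\alpha+\int_{I\setminus I_0}J\ge c$, so Proposition \ref{prop:deficit} gives the first claim. The second follows from the first, \eqref{eq:neg}, Proposition \ref{prop:deficit} and the identity $\dvol_\phi=J(\cdot,0)\,\dd\mu$. The last integral is at most
\[
C\int_{\Sigma\setminus U}(\sin\theta_1+\sin\theta_2)\,\dd\mu\lesssim\delta+\int_{\Sigma_-}\sin\alpha\,\dd\mu\lesssim\delta+\sqrt{\delta\,\mu(\Sigma)}\lesssim\eps .\qedhere
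\]
\end{proof}

From here to the end of Section \ref{sec:cycle} we assume that $\delta\le\delta_0$, where $\delta_0\in(0,1)$ is a small universal constant. By \eqref{eq:cover} and Lemma \ref{lem:bad}, $2\pi^2\le\pi\mu(U)+C\delta$. Hence $U$ is not empty.

\begin{lemma}\label{lem:abp}
Every point of $\phi(\Sigma)$ is at distance at most $C\sqrt\delta$ from $\phi(U)$.
\end{lemma}

\begin{proof}
Let $D=\dist(\phi(x_0),\phi(U))>0$. If $p\in B_{D/2}(\phi(x_0))$ and $\phi(x)$ is a point of the surface nearest to $p$, then $\dist(p,\phi(x))<D/2$, and so $x\notin U$. Thus $p=F(x,\theta)$ with $x\in\Sigma\setminus U$, $\theta\in I(x)$ and $|\theta|<D/2$. The area formula and Lemma \ref{lem:bad} give
\[
D^3\lesssim D\int_{\Sigma\setminus U}\max_IJ\,\dd\mu\lesssim D\delta .\qedhere
\]
\end{proof}

For $x\in U$ we have $\theta^-(x)<0<\theta^+(x)$, because $x$ is simple. Let $B^\pm(x)$ be the open ball with center $c^\pm=F(x,\theta^\pm(x))$ and radius $|\theta^\pm(x)|$. These two balls are disjoint, miss $\phi(\Sigma)$, and are tangent to the surface at $\phi(x)$.

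\begin{lemma}\label{lem:pole}
There is $p_N\in\S^3$ with $\dist(p_N,\phi(\Sigma))>1$ such that, for every $x\in U$, one of the balls $B^\pm(x)$ contains $B_{1/2}(p_N)$.
\end{lemma}

\begin{proof}
Let $p_N$ be the center of the larger ball at some point of $U$. Its distance from the surface is at least $(\pi-\frac14)/2>1$.

Now let $x\in U$ be arbitrary. The segment $F(x,I_0(x))$ joins $c^-$ to $c^+$ and crosses the immersion exactly once, transversally. Closed curves in $\S^3$ have even intersection number with $\phi$, so every path from $c^-$ to $c^+$ meets $\phi(\Sigma)$. Apply this to the broken geodesic through a point $p\notin B^+(x)\cup B^-(x)$. A spherical triangle has perimeter at most $2\pi$, and $\dist(c^-,c^+)=\theta^+-\theta^-$. Therefore
\[
\dist(p,\phi(\Sigma))\le\sum_\pm\big(\dist(p,c^\pm)-|\theta^\pm|\big)\le2\pi-2(\theta^+-\theta^-)\le\tfrac12 .
\]
So the connected set $B_{1/2}(p_N)$ lies in $B^+(x)\cup B^-(x)$, and hence in one of the two balls.
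\end{proof}

\subsection{Distance to a round sphere}
Let $\Pi$ be the stereographic projection from $p_N$. Then $\psi=\Pi\circ\phi$ satisfies $|\psi|\le\cot\frac12<2$, and we use the notation of \eqref{eq:conf}.

Let $x\in U$. The complement of the ball given by Lemma \ref{lem:pole} projects to a closed Euclidean ball of radius at most $\cot\frac14<4$, which contains $\psi(\Sigma)$ and has $\psi(x)$ on its boundary. Let $z(x)=\pm n(x)$ be its outer normal at that point. Then
\begin{equation}\label{eq:enclose}
\psi(\Sigma)\subset\overline B_4(\psi(x)-4z(x))\qquad\text{for all }x\in U .
\end{equation}
Consequently $K>0$ and $|k_i|\ge1/4$ on $U$. Also, $x$ is the only maximum point of $\langle\psi,z(x)\rangle$, so $z:U\to\S^2$ is injective. Put
\[
U^\pm=\{x\in U:n(x)=\pm z(x)\},\qquad E^\pm=z(U^\pm),\qquad E=E^+\sqcup E^- .
\]
Reversing the orientation of $\Sigma$ exchanges $E^+$ and $E^-$. It does not affect our statements, since the isometry $(p,v)\mapsto(p,-v)$ sends $\cur{L_{q,r}}$ to $-\cur{L_{q,-r}}$. We may thus assume that
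\begin{equation}\label{eq:major}
|E^-|\le|E^+|,\qquad\text{and in particular}\qquad|E^-|\le2\pi .
\end{equation}

\begin{lemma}\label{lem:E}
We have $\int_{\Sigma\setminus U}K^+\dd A\lesssim\delta$. The sets $Z=n(\{K\ge0\}\setminus U)$ and $\S^2\setminus E$ have area $O(\delta)$. If $\phi$ is an embedding, then $E^-=\emptyset$.
\end{lemma}

\begin{proof}
At a point of $\Sigma_-$ with $K\ge0$ we have $k_2\ge0$ or $k_1\le0$. By \eqref{eq:conf} and \eqref{eq:neg}, this forces $\min|\kappa_i|\le5/2$, and then $\sin\alpha\ge c$. Hence $\mu(\{K\ge0\}\setminus U)\lesssim\delta$, by Proposition \ref{prop:deficit} and Lemma \ref{lem:bad}. Since $|K|\,\dd A\lesssim\dd\mu$, this bounds the integral and $|Z|$.

Given $\zeta\in\S^2$, let $x$ maximize $\langle\psi,\zeta\rangle$. Then $n(x)=\pm\zeta$ and $K(x)\ge0$, and $z(x)=\zeta$ if $x\in U$. Thus $\S^2\setminus E\subset Z\cup(-Z)$.

For an embedding, $z(x)$ always points into the unbounded component of $\R^3\setminus\psi(\Sigma)$. So one of $E^\pm$ is empty, and by \eqref{eq:major} it is $E^-$.
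\end{proof}

Let $h$ and $f$ be given by Lemma \ref{lem:hull} for $A=\psi(\Sigma)$. By \eqref{eq:enclose}, $f\circ z=\psi$ on $U$. Let $h_0(z)=a+\langle b,z\rangle$ be the $L^2$ projection of $h$ onto the spherical harmonics of degree at most one, and put $f_0(z)=b+az$. We have $|a|+|b|\le C$. Moreover $a\ge0$, because $h(z)+h(-z)\ge0$.

\begin{lemma}\label{lem:linear}
We have $\|h-h_0\|_{L^\infty}+\|f-f_0\|_{W^{1,2}}\lesssim\sqrt\delta$.
\end{lemma}

\begin{proof}
Almost everywhere $\dd f=\nabla^2h+h\,\mathrm{Id}$. The map $n$ is a local diffeomorphism near each point of $U$, and $f\circ z=\psi$ on $U$. So at almost every $z(x)\in E$ the eigenvalues of $\dd f$ are $1/|k_i(x)|$. On $U$ we also have $K\asymp1/(\sin\theta_1\sin\theta_2)$, since $|k_i|\ge1/4$. By \eqref{eq:angles}, the trace-free Hessian therefore satisfies
\[
\int_E|(\nabla^2h)^\circ|^2=\frac12\int_U\frac{(k_1-k_2)^2}K\,\dd A\lesssim\int_U\sin^2\alpha\,\dd\mu\lesssim\delta .
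\]
The integral over $\S^2\setminus E$ is $O(\delta)$ too, by Lemma \ref{lem:E} and the $C^{1,1}$ bound. Let $h^{(l)}$ be the component of $h$ of degree $l$, and let $\lambda_l=l(l+1)$. Bochner's formula gives
\[
\int_{\S^2}|(\nabla^2h)^\circ|^2=\int_{\S^2}\Big(\frac12(\Delta h)^2-|\nabla h|^2\Big)=\frac12\sum_{l\ge2}\lambda_l(\lambda_l-2)\|h^{(l)}\|_{L^2}^2\gtrsim\|h-h_0\|_{W^{2,2}}^2 .
\]
We conclude with the embedding $W^{2,2}(\S^2)\subset L^\infty(\S^2)$.
\end{proof}

Lemmas \ref{lem:hull}(1) and \ref{lem:linear} give $|\psi-b|\le a+C\sqrt\delta$ on $\Sigma$. On $U$ we have
\begin{equation}\label{eq:star}
\langle\psi(x)-b,z(x)\rangle=h(z(x))-\langle b,z(x)\rangle\ge a-C\sqrt\delta .
\end{equation}
Combining these bounds with Lemma \ref{lem:abp}, we obtain
\begin{equation}\label{eq:shell}
\big||\psi-b|-a\big|\lesssim\sqrt\delta\qquad\text{on }\Sigma .
\end{equation}
The next lemma takes the place of embeddedness.

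\begin{lemma}\label{lem:orient}
We have $\dist_{\mathcal H}(\psi(\Sigma),f_0(\S^2))\lesssim\sqrt\delta$ and $a^2|E^-|\lesssim\delta$. In particular $a|E^-|\lesssim\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $C_1$ be a large universal constant. If $a\le C_1\sqrt\delta$, the claims are immediate from \eqref{eq:shell}. Suppose that $a>C_1\sqrt\delta$. Then $a/2\le|\psi-b|\le2a$, and the left side of \eqref{eq:star} is at least $a/2$.

Consider $\rho=(\psi-b)/|\psi-b|:\Sigma\to\S^2$. Its Jacobian $\langle\psi-b,n\rangle/|\psi-b|^3$ is at most $4a^{-2}$ in absolute value, so $|\rho(\Sigma\setminus U)|\lesssim\delta/a^2$ by Lemma \ref{lem:bad}. On $U^\pm$ the Jacobian has sign $\pm$ and absolute value at least $a^{-2}/16$.

The map $\rho$ is injective on $U$. Indeed, let $x,x'\in U$ satisfy $\psi(x')-b=t(\psi(x)-b)$ with $t\ge1$. By \eqref{eq:star}, $\langle\psi(x'),z(x)\rangle\ge\langle\psi(x),z(x)\rangle$, which forces $x'=x$.

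Let $U'$ be the union of those sets $U^\pm$ for which $\pm1\ne\deg\rho$. A regular value in $\rho(U')\setminus\rho(\Sigma\setminus U)$ would have exactly one preimage, with sign different from the degree. This is impossible, so $|\rho(U')|\lesssim\delta/a^2$ and hence
\[
\int_{z(U')}\det\dd f=\int_{U'}\dd A\lesssim\delta .
\]
Since $\det\dd f\ge a^2/2-C|\dd f-\dd f_0|^2$, Lemma \ref{lem:linear} gives $a^2|z(U')|\le C\delta$, with $C$ independent of $C_1$.

The set $z(U')$ contains $E^+$ or $E^-$, so \eqref{eq:major} yields $a^2|E^-|\lesssim\delta$. Moreover $|E|\ge2\pi$, so $U'\ne U$ if $C_1$ is large enough. Hence $\deg\rho=\pm1$ and $\rho$ is surjective. With \eqref{eq:shell}, this proves the Hausdorff estimate.
\end{proof}

\subsection{Decomposition of the normal cycle}\label{sec:cycle}
We use the trivialization
\[
\Theta(p,v)=\big(\Pi(p),\,\dd\Pi_p(v)/|\dd\Pi_p(v)|\big)\in\R^3\times\S^2 .
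\]
It sends $\Lambda$ to $W=(\psi,n)$. Graphs are written as $\{(f(z),z)\}$ and oriented by $\S^2$. Since $\Pi$ is conformal, $\Theta^{-1}(\graph f_0)=L_{q,r}$ for some $q$ and $r$, and we set $S=S_{q,r}$. All the currents below lie over a ball of universal radius in $\R^3$, where $\Theta$ and $\Theta^{-1}$ have universally bounded derivatives. It is therefore enough to prove the estimates in $\R^3\times\S^2$. In particular $\diam S\asymp a$, and Lemma \ref{lem:orient} proves \eqref{eq:H}.

On $U^+$ the map $n$ is injective and orientation preserving, and $W=(f\circ n,n)$. Setting $B=\Sigma\setminus U^+$, we obtain
\begin{equation}\label{eq:T}
T:=W_\#\cur\Sigma-\cur{\graph f}=W_\#\cur B-\cur{\graph f|_{\S^2\setminus E^+}} .
\end{equation}
Let $\tau_W$ be the image under $\dd W$ of the unit $2$-vector orienting $(\Sigma,\dd A)$. Let $\tau_f$ be the image of the unit $2$-vector of $\S^2$ under the differential of $z\mapsto(f(z),z)$. Then
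\[
\langle\tau_W,\tau_0\rangle=K,\qquad|\tau_W^\perp|\le1+|k_1|+|k_2|,\qquad\langle\tau_f,\tau_0\rangle=1,\qquad|\tau_f^\perp|\lesssim|\dd f| .
\]

\begin{lemma}\label{lem:transverse}
We have $\displaystyle\Mass^\perp(T)\le\int_B|\tau_W^\perp|\,\dd A+\int_{\S^2\setminus E^+}|\tau_f^\perp|\lesssim\eps$.
\end{lemma}

\begin{proof}
The set $\Sigma\setminus U$ contributes $O(\eps)$ by Lemma \ref{lem:bad}, and $\S^2\setminus E$ contributes $O(\delta)$ by Lemma \ref{lem:E}. On $U^-$ we change variables by $z$, which has Jacobian $K$, and recall that $\dd f$ has the bounded eigenvalues $1/|k_i|$. The contributions of $U^-$ and $E^-$ are then at most
\[
C\int_{E^-}|\dd f|\lesssim a|E^-|+\|\dd f-\dd f_0\|_{L^2}\lesssim\sqrt\delta ,
\]
by Lemmas \ref{lem:linear} and \ref{lem:orient}.
\end{proof}

\begin{prop}\label{prop:flat}
There are $y_1,\dots,y_g\in\psi(\Sigma)$ such that
\begin{equation}\label{eq:flatT}
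\Flat\Big(T+\sum_{k=1}^g\cur{\{y_k\}\times\S^2}\Big)\lesssim\eps ,
\end{equation}
and \eqref{eq:F} holds with $p_k=\Pi^{-1}(y_k)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:slice} to $T$, taking for $X$ the disjoint union of $\Sigma$ and a negatively oriented $\S^2$. Since $|Z|+|E^-|+1<4\pi$, we can choose $\zeta$ outside $Z$ and outside $n(U^-)=-E^-$. Then every point of $n^{-1}(\zeta)$ with $K>0$ belongs to $U^+$. Recall that $\deg n=1-g$.

If $\zeta\in E^+$, there is exactly one such point. Its image under $\psi$ is $f(\zeta)$, so its term cancels the one coming from $\graph f$. There remain exactly $g$ points, all with $K<0$, and their images are the $y_k$.

If $\zeta\notin E^+$, then $n^{-1}(\zeta)$ consists of $g-1$ points with $K<0$, and $\graph f$ contributes one more negative fiber, over $f(\zeta)$. Since $|\S^2\setminus E|\lesssim\delta$, we have $\dist(\zeta,E)\lesssim\sqrt\delta$. As $f$ is Lipschitz and $f(E)\subset\psi(\Sigma)$, we can translate this last fiber to one over $\psi(\Sigma)$ at a cost $O(\sqrt\delta)$ in the flat norm. This proves \eqref{eq:flatT}.

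Finally, $f$ and $f_0$ have bounded Lipschitz constants, so the affine homotopy between them gives
\[
\Flat(\cur{\graph f}-\cur{\graph f_0})\lesssim\|f-f_0\|_{L^1}\lesssim\sqrt\delta .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:var}
Let $p_*$ be any point of $S$, and identify $L_{p_*}$ with $\S^2$ by $\Theta$. Then \eqref{eq:V} holds with $s=\mathbf 1_{-E^-}-\mathbf 1_{E^-}$.
\end{prop}

\begin{proof}
The bound on $\int|s|$ follows from Lemma \ref{lem:orient}. Let $\Xi$ be a test function, and let $\Phi$ and $\xi$ be as in \eqref{eq:Phi}. Then
\[
\var(\Lambda)(\Xi)=\int_{E^+}\Phi((f(z),z),\tau_f)\,\dd z+\int_B\Phi(W,\tau_W)\,\dd A .
\]
By \eqref{eq:PhiLip} and Lemma \ref{lem:linear},
\begin{equation}\label{eq:graphvar}
\int_{\S^2}\Phi((f(z),z),\tau_f)\,\dd z=\var(L_{q,r})(\Xi)+O(\sqrt\delta).
\end{equation}
On $B$ and on $\S^2\setminus E^+$ we use the second formula in \eqref{eq:PhiLip} and Lemma \ref{lem:transverse}. Since $|\S^2\setminus E|\lesssim\delta$, we get
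\[
\var(\Lambda)(\Xi)=\var(L_{q,r})(\Xi)-\int_{E^-}\xi(f(z),z)\,\dd z+\int_B\xi(W)|K|\,\dd A+O(\eps).
\]
Now write $|K|=2K^+-K$. By Lemma \ref{lem:E},
\[
\int_B\xi(W)K^+\dd A=\int_{E^-}\xi(f(z),-z)\,\dd z+O(\delta).
\]
Testing \eqref{eq:flatT} with the Lipschitz form $\xi\omega$ and using \eqref{eq:T},
\[
\int_B\xi(W)K\,\dd A=\int_{E^-}\xi(f(z),z)\,\dd z-\sum_{k=1}^g\var(L_{p_k})(\Xi)+O(\eps).
\]
The last three formulas combine to
\[
\var(\Lambda)(\Xi)=\var(L_{q,r})(\Xi)+\sum_{k=1}^g\var(L_{p_k})(\Xi)+2\int_{E^-}\big(\xi(f(z),-z)-\xi(f(z),z)\big)\,\dd z+O(\eps).
\]
We may replace $f(z)$ by $\Pi(p_*)$ in the integral, because
\[
\int_{E^-}|f-\Pi(p_*)|\le\|f-f_0\|_{L^1}+2a|E^-|\lesssim\sqrt\delta .
\]
The integral then equals $(s\,\var(L_{p_*}))(\Xi)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: $\phi$ self-transverse and $\delta\le\delta_0$.} The estimates are Lemma \ref{lem:orient} and Propositions \ref{prop:flat} and \ref{prop:var}. For embeddings $s=0$, by Lemma \ref{lem:E}.

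\emph{Step 2: $\phi$ self-transverse and $\delta>\delta_0$.} Take any $q$ and $r$, and take $s=0$. Then \eqref{eq:H} is trivial, and $1+\mu(\Sigma_+)\lesssim\delta\le\eps$. Use the quaternionic trivialization $\Theta(p,v)=(p,v\bar p)\in\S^3\times\S^2$, and put $u=\nu\bar\phi$ and $T=(\phi,u)_\#\cur\Sigma$. Differentiating in a principal frame gives
\[
u^*\omega=(1+\kappa_1\kappa_2)\dvol_\phi=\cos\alpha\,\dd\mu,\qquad|\dd u|\lesssim1+|\kappa_1|+|\kappa_2| .
\]
Hence $\deg u=1-g$, and by Lemma \ref{lem:bad},
\[
\Mass^\perp(T)\lesssim\int_\Sigma(1+|\kappa_1|+|\kappa_2|)\dvol_\phi\lesssim\eps+\mu(U)\lesssim\eps .
\]
The mean number of positive preimages of a point under $u$ is at most $\mu(\Sigma_+)/4\pi$. We can therefore apply Lemma \ref{lem:slice} at a value $\zeta$ with $m\lesssim\eps$ positive preimages, and so with $m+g-1$ negative ones. Adding or discarding $O(\eps)$ spheres of mass $4\pi$ gives \eqref{eq:F}. By \eqref{eq:PhiLip}, the bound on $\mu(\Sigma_+)$ and \eqref{eq:F},
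\[
\var(\Lambda)(\Xi)=\int_\Sigma\xi(\phi,u)\,|\cos\alpha|\,\dd\mu+O(\eps)=-T(\xi\omega)+O(\eps)=\sum_{k=1}^g\var(L_{p_k})(\Xi)+O(\eps).
\]
This is \eqref{eq:V}, since $L_{q,r}$ has area $4\pi\lesssim\eps$.

\emph{Step 3: arbitrary $\phi$.} Approximate $\phi$ in $C^\infty$ by self-transverse immersions. The deficits, images, normal cycles and varifolds converge in the respective distances. Along a subsequence the parameters $q,r,p_k,p_*$ converge. The functions $s$, viewed on $\S^2$ through the quaternionic trivialization, subconverge weakly-$*$ in $L^\infty$ to an odd function with values in $[-1,1]$. Since $\int|s|$ is lower semicontinuous, all the estimates pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seq}]
Apply Theorem \ref{thm:main} to each $\phi_j$ and extract limits of the parameters as in Step 3. By \eqref{eq:H}, the limit points $p_k$ lie on the limit sphere $S$. Projecting \eqref{eq:F} to $\Grass$ completes the proof of (1). Projecting the weight measures in \eqref{eq:V} to $\S^3$ gives (2), because an odd function has integral zero on $L_{p_*}$. If $S$ is not a point, the second estimate in \eqref{eq:V} shows that the limit $s$ vanishes; it also vanishes for embeddings. If $S$ is a point, all the limit spheres project to $\Gamma_{p_0}$. Projecting \eqref{eq:V} to $\Grass$ thus gives (3) and (4).
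\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pol}]
Take $\delta_1<\delta_0$. As in Step 3 we may assume that $\phi$ is self-transverse. We have $(1+\kappa_1\kappa_2)^+\dvol_\phi=(\cos\alpha)^+\dd\mu$. Since $\mu(\Sigma_+\setminus U)\lesssim\delta$ and $1-\cos\alpha\le\sin^2\alpha$ on $U$,
\[
M(\phi)=\frac3{4\pi}\int_U\Xi(\Lambda)\,\dd\mu+O(\delta),\qquad\Xi(p,v)=(\bar pv)\otimes(v\bar p).
\]
The function $\Xi$ is invariant under the isometry $(p,v)\mapsto(p,-v)$. With $\Phi$ defined entrywise by \eqref{eq:Phi}, the integral therefore equals $\int_E\Phi((f(z),z),\tau_f)\,\dd z$. By Lemma \ref{lem:E} and \eqref{eq:graphvar}, this is within $C\sqrt\delta$ of
\[
\var(L_{q,r})(\Xi)=\int_{\S^2}(R_qz)\otimes z\,\dd z=\frac{4\pi}3R_q .
\]
For $\delta_1$ small, $M(\phi)$ thus lies in a tubular neighborhood of $\SO(3)$, where the nearest point projection is well defined and continuous.
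\end{proof}

\end{document}
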